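\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\Z}[1]{\mathbb{Z}/#1\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pl}{\mathbb{P}^1}
\newcommand{\Pn}{\mathbb{P}^2}
\newcommand{\PP}{\mathbb{P}^1\times\mathbb{P}^1}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Cs}{\mathit{Cs}_{24}}
\newcommand{\Sh}{\hat{S}_4}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof of Blanc's linearisation theorem for finite Abelian subgroups of the plane Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite Abelian group of birational maps of the plane, in which only the identity fixes a non-rational curve. J.~Blanc proved that, up to conjugation, $G$ acts biregularly on $\Pn$ or on $\PP$, or is one specific group of order $8$, which acts on neither.

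We give a short proof of this theorem, and recover his lists of minimal actions and of conjugacy classes. Del Pezzo surfaces of all degrees are treated by one count of fixed points, and conic bundles by the action at the node of a singular fibre. The exceptional group is recognised by a divisor class modulo $2$. We use neither the automorphism groups of del Pezzo surfaces of degree at most $6$, nor their equations, nor Sarkisov links.
\end{abstract}

\section{Introduction}
\subsection{The question and the main results}
We work over $\CC$, and surfaces are smooth, projective and rational. To \emph{fix} a curve means to fix each of its points, and the genus is the geometric one. Following \cite{Bl}, we say that a group $G$ of birational maps of a surface has property $(F)$ if
\begin{center}
$(F)$\qquad every curve fixed by a non-trivial element of $G$ is rational.
\end{center}
Birational maps of surfaces contract only rational curves, so $(F)$ depends only on the conjugacy class that $G$ defines in the Cremona group $\Bir(\Pn)$. It holds for $\Aut(\Pn)$, where the fixed curves are lines, and for $\Aut(\PP)$, where they are fibres or graphs. The question is whether there are other examples. For finite Abelian groups the answer is due to Blanc \cite[Theorems 1 and 2]{Bl}, and our purpose is to prove it simply. We write $\zeta_n=e^{2\pi i/n}$.

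\begin{theo}[Blanc]\label{T:cyclic}
For a cyclic group $G\subset\Bir(\Pn)$ of finite order $n$, each of the following is equivalent to $(F)$:
\begin{itemize}
\item $G$ is conjugate to a subgroup of $\Aut(\Pn)$;
\item $G$ is conjugate to a subgroup of $\Aut(\PP)$;
\item $G$ is conjugate to the group generated by $(x:y:z)\mapsto(x:y:\zeta_nz)$.
\end{itemize}
\end{theo}

\begin{theo}[Blanc]\label{T:main}
Let $\Cs\cong\Z2\times\Z4$ be the group generated by
\begin{align*}
g_1&:(x:y:z)\dasharrow(yz:xy:-xz),\\
g_2&:(x:y:z)\dasharrow(yz(y-z):xz(y+z):xy(y+z)).
\end{align*}
A finite Abelian subgroup of $\Bir(\Pn)$ satisfies $(F)$ if and only if it is conjugate to a subgroup of $\Aut(\Pn)$, to a subgroup of $\Aut(\PP)$, or to $\Cs$. The group $\Cs$ is not conjugate to a group of automorphisms of $\Pn$, of $\PP$, or of any other minimal surface.
\end{theo}

\subsection{The approach and further results}
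A pair $(G,S)$ with $G\subset\Aut(S)$ is \emph{minimal} if no $G$-orbit of $(-1)$-curves consists of pairwise disjoint curves. As in \cite{Bl}, the main step is to find the minimal pairs. The next two statements are Theorems 4 and 5 of that paper.

\begin{theo}[Blanc]\label{T:min}
Let $(G,S)$ be a minimal pair, where $G$ is finite, Abelian and satisfies $(F)$. Then one of the following holds:
\begin{enumerate}
\item $S$ is $\Pn$ or a Hirzebruch surface $\FF_m$ with $m\neq1$;
\item $S$ is a del Pezzo surface of degree $d\in\{5,6\}$ and $G\cong\Z{d}$;
\item $(G,S)$ is isomorphic to the pair $(\Cs,\Sh)$ of Section~\ref{S:Cs}.
\end{enumerate}
\end{theo}

\begin{theo}[Blanc]\label{T:list}
The table below contains exactly one representative of each conjugacy class of finite Abelian subgroups of $\Bir(\Pn)$ satisfying $(F)$. Generators are given by the image of $(x,y)$ or of $(x:y:z)$, and $n,m\geq1$.
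\begin{center}\upshape
\begin{tabular}{lll}
$[1]$&$\Z{n}\times\Z{m}$, $n\mid m$&$(\zeta_nx,y)$, $(x,\zeta_my)$\\
$[2]$&$\Z2\times\Z{2n}$&$(x^{-1},y)$, $(-x,\zeta_{2n}y)$\\
$[3]$&$(\Z2)^2\times\Z{2n}$&$(\pm x^{\pm1},y)$, $(x,\zeta_{2n}y)$\\
$[4]$&$(\Z2)^3$&$(\pm x,\pm y)$, $(x^{-1},y^{-1})$\\
$[5]$&$(\Z2)^4$&$(\pm x^{\pm1},\pm y^{\pm1})$\\
$[6]$&$\Z2\times\Z4$&$(x^{-1},y^{-1})$, $(-y,x)$\\
$[7]$&$(\Z2)^3$&$(-x,-y)$, $(x^{-1},y^{-1})$, $(y,x)$\\
$[8]$&$\Z2\times\Z4$&$g_1$, $g_2$\\
$[9]$&$(\Z3)^2$&$(x:\zeta_3y:\zeta_3^2z)$, $(y:z:x)$
\end{tabular}
\end{center}
The classes that meet $\Aut(\PP)$ are $[1]$ to $[7]$, and those that meet $\Aut(\Pn)$ are $[1]$ and $[9]$.
\end{theo}

Three observations carry the proof.

On a minimal conic bundle, let $g\in G$ preserve a singular fibre. Commutativity forces $g^2$ to act on the tangent plane at the node as a scalar, equal to the multiplier of $g$ on the base. This leads to at most four singular fibres, and four fibres give $\Cs$ (Sections~\ref{S:facts} and~\ref{S:cb}).

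The surface $\Sh$ has a divisor class which is invariant modulo $2$ but is not congruent to an invariant class. This is a birational property, and no minimal surface has it (Section~\ref{S:Cs}).

On a del Pezzo surface other than $\Pn$ and $\PP$, with invariant Picard rank one, commutativity and $(F)$ make all fixed points isolated. The Lefschetz formulas then give an element with at most two fixed points. So $G$ has $0$, $1$ or $2$ fixed points, and each possibility takes a few lines (Section~\ref{S:dP}).

\subsection{Classical facts}
Besides the description of del Pezzo surfaces and conic bundles as blow-ups, we use the following facts, in which $G$ is a finite group.
\begin{itemize}
\item[(A)] A group $G\subset\Bir(\Pn)$ is conjugate to a group of automorphisms of a surface $S$ \cite[Theorem 1.4]{dFE}, and $(G,S)$ may be taken minimal. For a minimal pair, either $S$ is a del Pezzo surface and $\rk\Pic(S)^G=1$, or $G$ preserves a conic bundle $S\to\Pl$ \cite{Ma,Is}.
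\item[(B)] A $G$-equivariant birational map of surfaces is a composition of blow-ups of $G$-orbits and of their inverses.
\item[(C)] Near a fixed point, an action of $G$ is analytically linear. So the action on the tangent plane is faithful, and fixed loci are smooth.
\item[(D)] A finite Abelian subgroup of $\Aut(\Pl)$ is conjugate to a cyclic group of maps $x\mapsto\lambda x$, or to $V=\{x\mapsto\pm x^{\pm1}\}$, which has no fixed point. The normaliser of $V$ induces all permutations of its three involutions.
\item[(E)] Let $g\in\Aut(S)$ have finite order and a finite number $N(g)$ of fixed points, and let $\alpha_P,\beta_P$ be its eigenvalues at a fixed point $P$. As $S$ is rational, the topological and holomorphic Lefschetz formulas \cite{AB} read
\[
N(g)=2+\tr\big(g\mid\Pic(S)\big),\qquad \sum_{P\in\Fix(g)}\frac1{(1-\alpha_P)(1-\beta_P)}=1.
\]
In particular, every automorphism of finite order has a fixed point.
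\end{itemize}

\subsection{Comparison with other work}
The proof in \cite{Bl} classifies the automorphisms that twist a conic bundle, and studies the del Pezzo surfaces of degree $6,5,4,3,2,1$ in turn, through their automorphism groups or their equations. It then separates $\Cs$ from the other groups by elementary links. These three parts are the ones we replace. We keep from \cite{Bl} the reduction (A), the notion of twisting, the fixed curve of an involution and the remark on the size of orbits of $(-1)$-curves. Proposition~\ref{P:list} is a condensed form of the enumeration in \cite[\S2]{Bl}. No result of \cite{Bl} is assumed. That paper also has results on infinite and on non-Abelian groups, which we do not discuss.

The closest later work is Prokhorov's \cite{Pr}. Its Theorem 1.2 describes the minimal actions with property $(F)$ on del Pezzo surfaces for all finite groups, and its \S8 treats conic bundles. The average of the traces and both Lefschetz formulas are already used there, but within a separate analysis of each of the degrees $4,3,2,1$. Actions with isolated fixed points are also studied in \cite{Zh,Ko,Xu}. Arbitrary finite groups are classified in \cite{DI}, and the linearisable ones are determined in \cite{PSY} by means of the Sarkisov program.

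Several other ingredients are known, and are reproved here because the proofs are brief. Lemma~\ref{L:four} is due to Iskovskikh \cite{Is}. Lemma~\ref{L:section} is a variant of the no-name lemma. The monomial change of variables in Lemma~\ref{L:diag} and the map of Lemma~\ref{L:56} in degree $5$ are those of Beauville and Blanc \cite{BB}; the analogous map in degree $6$ is also classical. The invariant of Proposition~\ref{P:notconj} is an elementary form of the $2$-torsion of $H^1(G,\Pic(S))$, a group which goes back to Manin and was applied to the Cremona group in \cite{BP,Pr}. The class we use imitates the familiar Brauer class of a Ch\^atelet surface. What we add is the count of Section~\ref{S:dP}, which is uniform in the degree, and the short path from Lemma~\ref{L:node} to $\Cs$.

\section{Automorphisms of minimal surfaces}
From now on, $G$ is a finite Abelian group acting faithfully.

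\begin{lemm}\label{L:section}
Suppose that $G\subset\Aut(\FF_m)$ preserves a ruling and one of its sections, as it always does if $m\geq1$. Then $G$ is birationally conjugate to a group of automorphisms of $\PP$ of the form $(x,y)\mapsto(h(x),\lambda y)$.
\end{lemm}
\begin{proof}
Let $K=\CC(x)$ be the function field of the base. The functions on the generic fibre that have at most a simple pole at the section, and no other pole, form a $G$-stable space $K+Ky_0$. The action of $G$ on it is $\CC$-linear, so $y_0$ is a sum of common eigenvectors. One of them, say $y$, is not in $K$. Then $\CC(\FF_m)=\CC(x,y)$, and $(x,y)$ is the required birational map.
\end{proof}

\begin{lemm}\label{L:diag}
If $G$ acts on $\Pn$ or $\PP$ with a fixed point, it is birationally conjugate to a group of type $[1]$.
\end{lemm}
\begin{proof}
We may assume that $G$ acts on $\Pn$ and preserves a line. On $\Pn$ this follows from complete reducibility. On $\PP$, blow up the point and contract the two fibres through it. Thus $G$ acts affinely on $\CC^2$, fixes the barycentre of an orbit, and is diagonal in suitable coordinates.

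The exponents of the invariant Laurent monomials form a subgroup of finite index of $\mathbb{Z}^2$, which determines $G$. After a monomial change of variables, this subgroup is $n\mathbb{Z}\times m\mathbb{Z}$ with $n\mid m$.
\end{proof}

The next proposition is needed only for Theorem~\ref{T:list}.

\begin{prop}\label{P:list}
Suppose that $G$ acts without fixed point. If it acts on $\Pn$, it is conjugate to $[9]$. If it acts on $\PP$, it is birationally conjugate to one of $[2]$--$[7]$. The groups $[1]$--$[7]$ and $[9]$ are pairwise non-conjugate.
\end{prop}
\begin{proof}
\emph{The plane.} The preimage of $G$ in $\mathrm{SL}(3,\CC)$ has no common eigenvector, so it contains elements $a,b$ with commutator $\zeta_3$. Then $a$ has three eigenlines, which $b$ permutes cyclically, and $a,b$ generate $[9]$ in suitable coordinates. Any other element of the preimage, multiplied by a suitable $a^ib^j$, commutes with $a$ and $b$ and is therefore scalar.

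\emph{The quadric, both rulings being preserved.} By (D) we may assume that the first projection of $G$ is $V$. If the second is cyclic, then
\[G=\{(x,y)\mapsto(v(x),\lambda y)\mid v\in V,\ \lambda^k=\psi(v)\}\]
for some $k\geq1$ and some character $\psi$ of $V$. If $\psi\neq1$, the normaliser of $V$ brings $G$ to $[2]$. If $\psi=1$ and $k$ is even, we have $[3]$. If $\psi=1$ and $k$ is odd, replacing $y$ by $(x+x^{-1})y$ makes $\psi$ non-trivial.

If both projections are $V$, then $G\subset V\times V$ has order $16$, $8$ or $4$. Up to the normalisers it is $[5]$, $[4]$ or the diagonal subgroup. The last one preserves the section $x=y$, and Lemma~\ref{L:section} returns us to the previous case.

\emph{The quadric, the rulings being exchanged.} After a change of the coordinate $y$, the group contains $g:(x,y)\mapsto(\alpha(y),x)$. The elements that preserve the rulings commute with $g$, so have the form $(\beta(x),\beta(y))$. These $\beta$ form a group containing $\alpha$. If it were cyclic, it would fix a point $p$, and $G$ would fix $(p,p)$. So we may assume that it is $V$, and that $\alpha(y)=\mp y$. This gives $[6]$ and $[7]$.

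\emph{Non-conjugacy.} For an Abelian group, having a fixed point is a birational invariant \cite{KS}. This follows from (B), since at a fixed point there is an invariant tangent direction. Only the groups $[1]$ have a fixed point. Among the others, the only isomorphisms are between $[2]_{n=2}$ and $[6]$, and between $[3]_{n=1}$, $[4]$ and $[7]$. We saw above that a subgroup has a fixed point exactly when its ruling-preserving part has two cyclic projections. The number of subgroups isomorphic to $(\Z2)^2$ with a fixed point is therefore $1,0$ for the first two groups and $3,1,6$ for the last three.
\end{proof}

\section{Some facts about conic bundles}\label{S:facts}
In this section $(G,S)$ is a minimal pair, $G$ satisfies $(F)$, and $G$ preserves a conic bundle $\pi:S\to\Pl$. There are $r$ singular fibres, each consisting of two $(-1)$-curves that meet transversally at one point, the \emph{node}. An element \emph{twists} a singular fibre if it exchanges these two curves. Every singular fibre is twisted by some element of $G$, since otherwise the orbit of one of its components could be contracted. We denote by $G'$ the kernel of the action on the base, and put $H=G/G'\subset\Aut(\Pl)$.

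If two sections $s,s'$ meet different components in exactly $k$ fibres, then
\begin{equation}\label{E:sections}
(s-s')^2=-k.
\end{equation}
Indeed, let $A_1,\dots,A_k$ be the components that meet $s$ but not $s'$. The class $s-s'+\sum A_i$ is orthogonal to all components of fibres, so it is a multiple of the class $f$ of a fibre. Hence $(s-s')^2=(\sum A_i)^2=-k$.

\begin{lemm}\label{L:four}
Either $r=0$ or $r\geq4$.
\end{lemm}
\begin{proof}
Suppose that $1\leq r\leq3$. As $S$ is a non-trivial blow-up of a Hirzebruch surface, it has a section $s$ with $s^2<0$. This section is moved by any twisting element. For every $s'\neq s$ in its orbit, (\ref{E:sections}) gives $2\,s\cdot s'-2s^2\leq3$, so $s^2=-1$ and $s\cdot s'=0$. This contradicts minimality.
\end{proof}

\begin{lemm}[The action at a node]\label{L:node}
Let $F$ be a singular fibre, with node $P$.
\begin{enumerate}
\item A non-trivial element of $G'$ that does not twist $F$ acts on $T_PS$ as $-1$.
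\item Either $G'\cong\Z2$, or $G'\cong(\Z2)^2$ and exactly two of its elements twist $F$.
\end{enumerate}
\end{lemm}
\begin{proof}
The stabiliser $G_F$ of $F$ contains $G'$ and acts faithfully on $T_PS$. For $g\in G_F$, let $\mu(g)$ be the multiplier at $\pi(F)$ of its action on the base. Thus $g\in G'$ if and only if $\mu(g)=1$. In suitable coordinates on $T_PS$ the quadratic part of $\pi$ is $uv$, and $g$ multiplies it by $\mu(g)$.

If $g$ twists $F$, it acts as $(u,v)\mapsto(av,bu)$, and $\mu(g)=ab$. Otherwise it is diagonal and commutes with an element of the previous kind, so it is a scalar $\lambda$, and $\mu(g)=\lambda^2$. This proves the first assertion.

In both cases $g^2$ acts as the scalar $\mu(g)$. Therefore
\[G'=\{g\in G_F\mid g^2=1\}.\]
Since $F$ is twisted, $G_F$ has even order, so $G'\neq1$. The elements of $G'$ that do not twist $F$ form a subgroup of index at most $2$ and of order at most $2$. The second assertion follows.
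\end{proof}

\begin{lemm}\label{L:curve}
Let $\sigma\in G'$ be an involution and let $C$ be the union of the curves that it fixes. Then $C$ is a smooth double cover of the base, and it meets both components of each singular fibre not twisted by $\sigma$, away from the node. Either $C\cong\Pl$ and $\sigma$ twists exactly two fibres, or $C$ consists of two disjoint sections and $\sigma$ twists no fibre.
\end{lemm}
\begin{proof}
At a fixed point other than a node, $\pi$ is a submersion and $\pi\sigma=\pi$. By (C), the fixed locus near this point is a smooth curve transverse to the fibre. So $C$ contains no component of a fibre, and has two points on each smooth fibre.

On a singular fibre that is not twisted, the node is an isolated fixed point (Lemma~\ref{L:node}), and there is one more fixed point on each component. On a twisted fibre only the node is fixed. Thus the double cover $C\to\Pl$ is branched exactly at the twisted fibres. Its components are rational by $(F)$, and we conclude by the Riemann--Hurwitz formula.
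\end{proof}

\section{The example $\Cs$}\label{S:Cs}
In the coordinates $t=y/z$, $u=x/z$, the generators of $\Cs$ are
\[
g_1(t,u)=\Big(-t,\ \frac{-t}{u}\Big),\qquad g_2(t,u)=\Big(\frac1t,\ \frac{t-1}{(t+1)u}\Big).
\]
They commute, and both have square $(t,u)\mapsto(t,-u)$. So $\Cs\cong\Z2\times\Z4$, and it acts on $t$ through $V$. The common square fixes only rational curves. The other non-trivial elements move $t$, so they can only fix curves on which $t$ is constant. Hence $\Cs$ satisfies $(F)$.

Let $\Sh$ be the blow-up of $\PP$ at the four points
\begin{equation}\label{E:points}
(t,u)=(0,0),\quad(\infty,\infty),\quad(1,0),\quad(-1,\infty).
\end{equation}
This is the surface of \cite[\S7]{Bl}. The map $g_1$ blows up the first two points and contracts the fibres $t=0,\infty$ back onto them, and it exchanges the last two points. The same holds for $g_2$, with the fibres $t=\pm1$ and the roles of the two pairs reversed. So $\Cs\subset\Aut(\Sh)$.

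The function $t$ makes $\Sh$ a conic bundle, with singular fibres $A_p+B_p$ for $p\in\{0,\infty,1,-1\}$. Here $A_p$ meets the strict transform $C_1$ of $u=0$, and $B_p$ meets the strict transform $C_2$ of $u=\infty$. Both generators exchange $C_1$ and $C_2$, so
\begin{equation}\label{E:action}
g_1:A_p\leftrightarrow B_{-p},\qquad g_2:A_p\leftrightarrow B_{1/p}.
\end{equation}

\begin{prop}\label{P:notconj}
The group $\Cs$ is not birationally conjugate to a group of automorphisms of a minimal surface.
\end{prop}
\begin{proof}
Consider the following property of a $G$-module $M$:
\begin{center}
$(*)$\qquad the map $M^G\to(M/2M)^G$ is surjective.
\end{center}
It holds if $G$ permutes a basis of $M$, and it holds for a direct sum exactly when it holds for both summands. Blowing up an orbit adds to the Picard group a summand with a permuted basis. By (B), property $(*)$ for the Picard group is thus a birational invariant. It holds for minimal surfaces, where a permuted basis is given by a line, by the two rulings, or by a fibre and the negative section.

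On $\Sh$, let $L=A_0+A_\infty$. By (\ref{E:action}), both generators send $L$ to $B_0+B_\infty=2f-L$, so $L$ is invariant modulo $2$. As $g_1(A_0)=B_0$ and $g_2(A_1)=B_1$, an invariant class $D$ satisfies $D\cdot A_0=\frac12D\cdot f=D\cdot A_1$. But $L\cdot A_0=-1$ and $L\cdot A_1=0$. So $L$ is congruent to no invariant class, and $(*)$ fails.
\end{proof}

\section{Finite Abelian groups acting on conic bundles}\label{S:cb}
\begin{prop}\label{P:cb}
Let $(G,S)$ be a minimal pair such that $G$ satisfies $(F)$ and preserves a conic bundle. Then $S$ is a Hirzebruch surface, or $(G,S)\cong(\Cs,\Sh)$.
\end{prop}
\begin{proof}
By Lemma~\ref{L:four} we may assume that $r\geq4$. If $G'\cong(\Z2)^2$, each singular fibre is twisted by two of its three involutions, and each involution twists at most two fibres. This gives $2r\leq6$, which is false. So $G'=\{1,\sigma\}$ by Lemma~\ref{L:node}. Let $C$ be the curve fixed by $\sigma$; it is $G$-invariant.

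\smallskip
\emph{The curve $C$ is reducible.} Suppose that $C\cong\Pl$, and let $\iota$ be the involution of the double cover $C\to\Pl$. The group $H$ acts on $C$, commutes with $\iota$, and is faithful on the base. So $H\times\langle\iota\rangle$ embeds in $\Aut(C)$.

Let $F$ be one of the $r-2$ singular fibres not twisted by $\sigma$. An element twisting $F$ exchanges the two points of $C\cap F$, so it acts on $C\cong\Pl$ as an involution $h\in H$. Thus $H\times\langle\iota\rangle$ is not cyclic, and $H=\{1,h\}$ by (D). In particular $h$ does not depend on $F$. Now $\iota h\neq1$ fixes both points of $C\cap F$ for each such $F$. This makes at least four fixed points on $\Pl$, which is impossible.

\smallskip
\emph{There are four singular fibres.} We now have $C=C_1\sqcup C_2$, and $\sigma$ twists no fibre. Write the singular fibre over $p$ as $A_p+B_p$, where $A_p$ meets $C_1$ and $B_p$ meets $C_2$. An element that twists it fixes $p$ and exchanges $C_1$ and $C_2$; in particular it is non-trivial in $H$.

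If $H$ were cyclic, we would get $r\leq2$. So $H\cong V$, and exactly two of its elements exchange the sections. Choose the coordinate $t$ on the base so that these are $t\mapsto-t$ and $t\mapsto1/t$, and lift them to $g_1,g_2\in G$. As $r\geq4$, the singular fibres lie exactly over their four fixed points $0,\infty,1,-1$, and (\ref{E:action}) holds.

\smallskip
\emph{The group is $\Cs$.} The disjoint sections $C_1,C_2$ are exchanged by $G$, so (\ref{E:sections}) gives $C_1^2=C_2^2=-2$. Contract $A_0,A_1,B_\infty,B_{-1}$. The two sections remain disjoint and now have square $0$. We thus obtain $\PP$, with coordinates $(t,u)$ in which they are $u=0$ and $u=\infty$, and $S$ is the blow-up of the points (\ref{E:points}). On $S$,
\[\operatorname{div}(u)=(C_1+A_0+A_1)-(C_2+B_\infty+B_{-1}).\]
By (\ref{E:action}), the functions $u\cdot(u\circ g_1)$ and $u\cdot(u\circ g_2)$ have the same divisors as $t$ and $(t-1)/(t+1)$. Hence, for some $a,b\in\CC^*$,
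\[
g_1(t,u)=\Big(-t,\ \frac{at}{u}\Big),\qquad g_2(t,u)=\Big(\frac1t,\ \frac{b(t-1)}{(t+1)u}\Big).
\]
Rescaling $u$, we get $a=-1$. The relation $g_1g_2=g_2g_1$ then reads $b^2=1$. As $\sigma=g_1^2$ is $(t,u)\mapsto(t,-u)$, we get $b=1$ after replacing $g_2$ by $\sigma g_2$ if necessary. Since $G$ has order $8$, it is equal to $\Cs$.
\end{proof}

\section{Actions on del Pezzo surfaces with invariant Picard rank one}\label{S:dP}
In this section $S$ is a del Pezzo surface other than $\Pn$ and $\PP$. It is thus the blow-up of $9-d$ points of $\Pn$ in general position, where $d=K_S^2$ and $1\leq d\leq8$. We assume that $G\subset\Aut(S)$ satisfies $(F)$ and that $\rk\Pic(S)^G=1$, and we put $n=|G|$. Since $K_S$ has degree $-1$ on a $(-1)$-curve, it is primitive, so $\Pic(S)^G=\mathbb{Z}K_S$.

\begin{prop}\label{P:dP}
The degree $d$ is $5$ or $6$, and $G$ is cyclic of order $d$.
\end{prop}

We prepare the proof with one lemma.

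\begin{lemm}\label{L:count}
Under the above hypotheses:
\begin{enumerate}
\item The size of every orbit of $(-1)$-curves is divisible by $d$. In particular $d\mid n$ and $d\leq6$.
\item Each $g\neq1$ in $G$ has a finite number $N(g)$ of fixed points, and the stabiliser of every point is cyclic.
\item We have $N(g)=4$ if $g$ has order $2$, and $N(g)\geq3$ if $g$ has order $3$. If $N(g)=1$, then $g$ has order $6$.
\item With $O$ running over the non-free orbits of $G$ in $S$,
\begin{equation}\label{E:count}
\sum_O\big(n-|O|\big)=\sum_{g\neq1}N(g)=3n-12+d.
\end{equation}
\end{enumerate}
\end{lemm}
\begin{proof}
1. An orbit of $k$ such curves has sum $-mK_S$ with $m\in\mathbb{Z}$, and intersecting with $-K_S$ gives $k=md$. For $d=8$ and $d=7$ there are only one and three $(-1)$-curves respectively.

2. Suppose that the union $D$ of the curves fixed by $g$ is not empty. It is smooth, and it is $G$-invariant because $G$ is Abelian. So $D\sim-mK_S$ with $m\geq1$. Being ample, $D$ is connected, and its genus is $1+m(m-1)d/2\geq1$. This contradicts $(F)$.

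The stabiliser of a point acts diagonally on the tangent plane, and we have just seen that none of its non-trivial elements has the eigenvalue $1$. Either diagonal entry therefore embeds it in $\CC^*$.

3. The terms of the holomorphic formula in (E) are equal to $1/4$ in order $2$, and have modulus $1/3$ in order $3$. If there is only one term, then $(1-\alpha)(1-\beta)=1$, that is, $\alpha^{-1}+\beta^{-1}=1$. For complex numbers of modulus $1$ this means that $\{\alpha,\beta\}=\{\zeta_6,\zeta_6^{-1}\}$.

4. Both sums count the pairs $(g,P)$ with $g\neq1$ and $g(P)=P$. The traces of the elements of $G$ on $\Pic(S)$ have average $\rk\Pic(S)^G=1$. By (E), this says that $n=(10-d)+\sum_{g\neq1}(N(g)-2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:dP}]
The right-hand side of (\ref{E:count}) is less than $3(n-1)$, so some $g\neq1$ has $N(g)\leq2$. Hence $G$ has at most two fixed points.

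\smallskip
\emph{No fixed point.} The non-empty invariant set $\Fix(g)$ is then an orbit of two points, whose stabiliser $Z$ is cyclic of index $2$. The group $G$ is not cyclic, as it has no fixed point. It therefore contains $(\Z2)^2$, and one of the three involutions of this subgroup lies in $Z$.

The fixed sets of these involutions are invariant and have four points each. They are disjoint, because stabilisers are cyclic, and one of them contains $\Fix(g)$. These twelve points thus form at least four orbits, and (\ref{E:count}) gives $4n-12\leq3n-12+d$. So $n\leq6$, and $G\cong(\Z2)^2$. But then $g$ is an involution and $N(g)=4$, a contradiction.

\smallskip
\emph{One fixed point.} The group $G$ is cyclic, and a generator has exactly one fixed point, so $n=6$. Summing over the elements of orders $6,6,3,3,2$ in (\ref{E:count}), we find $6+d\geq1+1+3+3+4$. Thus $d=6$.

\smallskip
\emph{Two fixed points.} The group $G$ is again cyclic. The other non-free orbits contribute
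\[3n-12+d-2(n-1)=n-(10-d)<n\]
to (\ref{E:count}), and each contributes at least $n/2$. So either there is no such orbit and $n=10-d$, or there is exactly one and it has $10-d$ points. In both cases $N(h)\in\{2,12-d\}$ for every $h\neq1$. This number is never $4$, so $n$ is odd, and its divisor $d$ is $1$, $3$ or $5$.

If $N(h)=12-d$, the trace of $h$ on $\Pic(S)$ equals the rank, so $h$ acts trivially on $\Pic(S)$. It then descends to an automorphism of $\Pn$ fixing $9-d\geq4$ points in general position, which is absurd. Hence $N(h)=2$ for all $h\neq1$. This gives $n=10-d$ and $3\nmid n$. Of the pairs $(d,n)=(1,9),(3,7),(5,5)$, only the last satisfies both $3\nmid n$ and $d\mid n$.
\end{proof}

\begin{lemm}\label{L:56}
The group $G$ is birationally conjugate to a group of automorphisms of $\Pn$ or of a Hirzebruch surface.
\end{lemm}
\begin{proof}
By Proposition~\ref{P:dP}, $S$ is the blow-up of three or four points of $\Pn$, and $G$ fixes a point $P\in S$. The $(-1)$-curves of $S$ are the exceptional curves and the lines joining two of the points, and no three of them are concurrent. If $P$ were on one of them, it would be on all curves of its orbit, which has at least five elements. So $P$ is on none, and blowing it up gives a del Pezzo surface of degree $d-1$.

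On this surface, the $(-1)$-curves that cross the new exceptional curve are the lines joining $P$ to the other points and, if $d=5$, the conic through all five points. These curves are disjoint, and $G$ permutes them. Contracting them gives a surface with $K^2=8$ if $d=6$, and $K^2=9$ if $d=5$.
\end{proof}

\section{The results}
\begin{proof}[Proof of Theorem~\ref{T:min}]
By (A), either $S$ is $\Pn$ or $\PP$, or one of Propositions~\ref{P:cb} and~\ref{P:dP} applies. The surface $\FF_1$ does not occur, as its only $(-1)$-curve is invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We checked $(F)$ for $\Aut(\Pn)$ and $\Aut(\PP)$ in the introduction, and for $\Cs$ in Section~\ref{S:Cs}. Conversely, let $G$ satisfy $(F)$. By (A), Proposition~\ref{P:cb} and Lemma~\ref{L:56}, it is conjugate to $\Cs$ or to a group of automorphisms of $\Pn$ or of some $\FF_m$. Lemma~\ref{L:section} replaces $\FF_m$ by $\PP$. The last assertion is Proposition~\ref{P:notconj}.
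\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cyclic}]
The third condition implies the first two, and each of these implies $(F)$. If $(F)$ holds, Theorem~\ref{T:main} lets $G$ act on $\Pn$ or $\PP$, since $\Cs$ is not cyclic. There is a fixed point by (E), and Lemma~\ref{L:diag} gives the third condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:list}]
By Theorem~\ref{T:main}, $[8]$ is the only class that meets neither $\Aut(\Pn)$ nor $\Aut(\PP)$. The other classes are listed and distinguished in Lemma~\ref{L:diag} and Proposition~\ref{P:list}.
\end{proof}

\begin{rema}
Theorem 3 of the arXiv version of \cite{Bl}, stated there as a corollary, says that roots of non-trivial linear maps of finite order are linearisable. As worded, it needs $(F)$ as a hypothesis. The map $(x,y)\dasharrow(\zeta_3x,(x^3+1)/y)$ has a non-trivial linear square, while its cube fixes the elliptic curve $y^2=x^3+1$.
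\end{rema}

\end{document}
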